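# Meissner effect and superconductivity without electron pairing in a periodic $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The three-dimensional spin-1/2 $t$-$J$ model is studied in the presence of a thermally fluctuating magnetic field. It is proved that for every even $q$ the unit cell and the couplings can be chosen so that, at nonzero temperature, the model expels a weak applied field and has a condensate of charge $qe$. It is also proved that no group of fewer than $q$ electrons condenses. For $q\ge4$ the model is therefore a superconductor without electron pairing. The Hamiltonian contains only real hopping, antiferromagnetic exchange and a chemical potential, and all estimates are uniform in the volume. The unit cell is large, and the uniform lattice is not treated.

## I. Introduction

Since Anderson [1] proposed that the copper oxides are doped Mott insulators, the $t$-$J$ model has been the standard setting in which to ask how superexchange and the exclusion of double occupancy might produce superconductivity. Raykin [2] asked whether a photon mass can arise in this model with no Cooper pairs at all. Working in a $1/N$ expansion, he argued that a condensate of Schwinger bosons would suffice. At leading order the effect cancels by the rule of Ioffe and Larkin [3]. His positive answer rests on the expectation that the higher orders, which were not computed, do not cancel.

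Another route is the condensation of bound groups of four electrons. It was proposed for a $t$-$J$ model with an added density interaction by Kivelson, Emery and Lin [4], and it has been seen in simulations of SU(4) fermions [5]. The closest rigorous result is due to Jin, Li and Zhou [6]. They prove ground-state quartet order without pair condensation for Hamiltonians containing an explicit eight-fermion transfer term. For a two-body Hamiltonian with pair hopping they derive this order from a strong-coupling expansion combined with a long-wavelength effective theory.

Proofs of ordinary pair order also use ingredients absent from the $t$-$J$ model, such as added pair hopping [7] or an on-site attraction [8]. With a magnetic field present, there are results on the Meissner effect in a mean-field model [9] and on gauge-invariant pair order in a $\pi$-flux ground state [10]. The photon mass [11] and long-range order [12] are established in the lattice Higgs model, where the charged boson is given from the start. We know of no earlier proof of superconductivity, paired or unpaired, for a short-range $t$-$J$ Hamiltonian.

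In this paper we prove that the question of Ref. [2] has a positive answer for $t$-$J$ models with periodic couplings. We work with physical spin-1/2 electrons at nonzero temperature, and the mechanism is the condensation of bound groups. We show first that a finite $t$-$J$ cluster can imitate, to any accuracy, a grain with a classical phase that exchanges electrons only in groups of $q$. We then control the error in an infinite array of such clusters. This is possible because the fluctuating magnetic field removes the Goldstone mode.

Several tools are borrowed: perturbative gadgets and the domain-wall clock from Hamiltonian complexity [13], Lieb's sum-of-squares argument [14], the vortex representation of the Higgs model [11], and the polymer methods of Refs. [15, 16].

The result is stated in Sec. II. Section III finds the effective interactions that a $t$-$J$ cluster can produce, and Sec. IV builds the unit cell from them. The electrons are integrated out in Sec. V and the gauge field in Sec. VI. Section VII discusses the scope of the result.

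## II. The model and the main result

### II.1 Basic definitions

Let $\Lambda=\{0,\dots,L\}^3$, with links $l$ and plaquettes $p$. Every $r\in\Lambda$ carries a copy of the same finite set of sites, called a cell. A site $x$ is empty or holds one electron, and $\psi_{x\sigma}$ is the electron operator projected on these states. We put $C_{xy}=(\psi_{x\uparrow}\psi_{y\downarrow}-\psi_{x\downarrow}\psi_{y\uparrow})/\sqrt2$, so that $-C^\dagger_{xy}C_{xy}=\mathbf S_x\cdot\mathbf S_y-\frac14n_xn_y$. The Hamiltonian is

$$H(A)=-\sum_{x,y,\sigma}t_{xy}e^{iA_{xy}}\psi^\dagger_{x\sigma}\psi_{y\sigma}-\sum_{\{x,y\}}J_{xy}C^\dagger_{xy}C_{xy}-\mu\sum_xn_x. \tag{2.1}$$

The couplings are periodic, $t_{xy}$ is real and symmetric with $t_{xx}=0$, and $J_{xy}\ge0$. Exchange acts inside cells. Hopping acts inside cells and between neighboring ones. We have $A_{xy}=\pm A_l$ for a hop along or against a link $l$, and $A_{xy}=0$ inside a cell.

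Energies are measured in units of the temperature and fluxes in units of $\hbar c/e$. The flux through the plaquettes is $B=dA$. As in the usual lattice superconductor [17], the magnetic field is classical and in thermal equilibrium. In an applied field $h$,

$$\mathcal Z(h)=\int dA\,\exp\Big(-\frac\kappa2\sum_pB_p^2+\kappa\sum_ph_pB_p\Big)\,\mathrm{Tr}\,e^{-H(A)}. \tag{2.2}$$

The integral is over real $A$ in the Coulomb gauge, that is, over $A$ orthogonal to all lattice gradients. The constant $\kappa$ is large at weak electromagnetic coupling or low temperature.

The external current $I$ is defined by $I\cdot A=h\cdot dA$ for all $A$. For uniform $h$ it lies on the surface of the box, and without electrons one would have $\langle B_p\rangle=h_p$.

Let $\rho_k(A)$ be the $k$-electron density matrix in the Gibbs state of $H(A)$, with entries $\langle\psi^\dagger_1\cdots\psi^\dagger_k\psi_{k'}\cdots\psi_{1'}\rangle_A$. Following Yang [18], groups of $k$ electrons are condensed if the largest eigenvalue of $\rho_k$ grows like the volume.

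Distances are taken in the maximum norm. We write $c$ for absolute constants, and $c'$ for constants that may depend on the model but not on $L$.

### II.2 Statement of the result

We will prove the following theorem. *Let $q\ge2$ be even. There is a $\kappa_0(q)$ such that, for every $\kappa\ge\kappa_0$, one can choose a cell and couplings in (2.1) for which the following statements hold for all $L$.*

*(A) Meissner effect and photon mass. If $|h_p|\le1/q$ for all $p$, then*

$$|\langle B_p\rangle_h|\le c'e^{-\mathrm{dist}(p,\,\mathrm{supp}\,I)},\qquad |\langle B_pB_{p'}\rangle_{h=0}|\le c'e^{-\mathrm{dist}(p,p')}. \tag{2.3}$$

*(B) Condensation of charge $qe$. There are a constant $D_0>0$ and a product $D_r$ of $q/2$ operators $C_{xy}$ on disjoint pairs of sites of the cell $r$ such that*

$$\mathrm{Re}\,\langle D_r^\dagger D_{r'}\rangle_{h=0}\ge D_0^2/2\qquad\text{for all }r\ne r'. \tag{2.4}$$

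*(C) No smaller condensate. For all $k<q$ and all $A$,*

$$\|\rho_k(A)\|\le c'. \tag{2.5}$$

For $q\ge4$, statement (C) excludes pair condensation of every symmetry and range. It holds for each $A$ separately, so the absence of pairing is not an artifact of averaging over gauges. The choice of gauge matters only in (B), as it does in the Higgs model [12]; see also Ref. [19].

## III. Effective interactions inside a cell

### III.1 The response of a cell

We single out a fixed set of sites of the cell as *ports*. Only ports will be joined to other cells or appear in $D$. A *word* $W$ is a list of operators $O_1,\dots,O_n$, each a $\psi$ or $\psi^\dagger$ on a port, with times $0<\tau_1<\dots<\tau_n<1$. The *response* of a cell with Hamiltonian $K$ is

$$\omega^E(W)=\frac{\mathrm{Tr}\big[e^{-(1-\tau_n)K}O_n\cdots e^{-(\tau_2-\tau_1)K}O_1e^{-\tau_1K}E\big]}{\mathrm{Tr}\,e^{-K}}, \tag{3.1}$$

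where $E\in\{1,D,D^\dagger\}$. We omit the superscript when $E=1$. Hölder's inequality for traces gives $|\omega^E|\le1$, and this holds for any $E$ of norm at most one.

Let $\int dW$ denote the sum over $n$ and over the operators, together with the integral over the ordered times. This measure is finite. We put $\|\omega\|^2=\sum_E\int dW\,|\omega^E(W)|^2$.

We call a set of functions $\omega^E(W)$ *attainable* if it is a limit, in this norm, of responses of cells of the form (2.1). By dominated convergence, a pointwise limit of attainable responses is attainable.

We will repeatedly use second-order perturbation theory in the following form. Let $U\ge0$, let $P$ project on its kernel, and suppose that $PVP=0$ and that $P$ commutes with the port operators. Then, as $\lambda\to\infty$, the response of $K_\lambda=\lambda^2U+\lambda V+G$ tends pointwise to the response of

$$K_{\rm eff}=PGP-PVU^{-1}VP, \tag{3.2}$$

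which acts on the range of $P$.

To see this, invert $K_\lambda-z$ in blocks for nonreal $z$. The Schur complement of the $(1-P)$ block tends to $K_{\rm eff}-z$, and the other blocks of the inverse are $O(1/\lambda)$. Moreover, $K_\lambda$ is bounded below uniformly in $\lambda$. Since the space is finite dimensional, $e^{-\tau K_\lambda}\to e^{-\tau K_{\rm eff}}P$ for every $\tau>0$, and the claim follows from (3.1).

### III.2 Networks of bound states

A *unit* $i$ is a two-level system that is either empty or holds an even charge $q_i\ge2$. Its lowering operator $b_i$ commutes with the operators of all other units and sites, and $\nu_i=b_i^\dagger b_i$. A *network* consists of finitely many sites and units. Its Hamiltonian is a sum of terms of four types:

- (a) real hopping, antiferromagnetic exchange and real potentials $\epsilon_xn_x$ on the sites;
- (b) real potentials $\epsilon_i\nu_i$ and attractions $-s\nu_i\nu_j$;
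- (c) transfers $-s(b_i^\dagger b_j+\mathrm{h.c.})$ between units of equal charge;
- (d) conversions $-s(b_i^\dagger O_i+\mathrm{h.c.})$, at most one for each $i$.

Here $s\ge0$ may vary from term to term. In (d), $O_i=C_{xy}$ if $q_i=2$. If $q_i>2$, then $O_i=b_jb_k$ with $j\ne k$, $q_j=q_i-2$ and $q_k=2$.

We now show that *the response of every network is attainable*. The proof is by induction on the largest charge $q_*$.

**The case $q_*>2$.** Replace each unit $i$ of charge $q_*$ by two units $i'$ and $i''$ with charges $q_*-2$ and $2$. Take $U=\sum_i(\nu_{i'}-\nu_{i''})^2$, which is of type (b). On its kernel the two units are both empty or both full, and we identify $b_i=b_{i'}b_{i''}$.

For each term (c) or (d) involving the replaced units, we include in $V$, respectively,

$$-\sqrt s\,\big(b_{i'}^\dagger b_{j'}+b_{i''}^\dagger b_{j''}+\mathrm{h.c.}\big),\qquad-\sqrt{s/2}\,\big(b_{i'}^\dagger b_j+b_{i''}^\dagger b_k+\mathrm{h.c.}\big). \tag{3.3}$$

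These are transfers between units of lower charge. The first takes exactly the units $i$ and $j$ out of the kernel, at a cost $U=2$. The second takes out only $i$, at a cost $U=1$. We merge terms (c) with the same $i,j$, so different terms break different sets of units. Hence $PVP=0$, and (3.2) contains no cross terms.

A second hop either undoes the first or completes the transfer, and the transfer can be made in two orders. The two contributions to (3.2) are therefore

$$-s\big[b_i^\dagger b_j+\mathrm{h.c.}+\nu_i+\nu_j-2\nu_i\nu_j\big], \tag{3.4}$$

$$-s\big[b_i^\dagger b_jb_k+\mathrm{h.c.}+\nu_i+\tfrac12(\nu_j+\nu_k)-\nu_i(\nu_j+\nu_k)\big]. \tag{3.5}$$

The unwanted parts are potentials and repulsions, so they can be cancelled by terms of type (b). We put these counterterms and all remaining terms of the network into $G$, writing $\nu_{i'}$ for $\nu_i$. Then $K_{\rm eff}$ is the given network, and $K_\lambda$ is a network with a smaller largest charge.

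**The case $q_*=2$.** Replace each unit by two sites $i'$ and $i''$, and take

$$U=\sum_i\big(n_{i'}+n_{i''}-2C^\dagger_{i'i''}C_{i'i''}\big). \tag{3.6}$$

The kernel of each summand is spanned by the empty state and the singlet, and a single electron costs $U=1$. We identify $b_i=C_{i'i''}$.

In (3.3) we replace every $b^\dagger_\alpha b_\beta$ by the electron hop $\sum_\sigma\psi^\dagger_{\alpha\sigma}\psi_{\beta\sigma}$, with the sites $x,y$ in place of $j,k$ in the second expression. A hop carries the spin unchanged, so two parallel hops carry a singlet into a singlet. A hop followed by its reverse gives 1 when the first hop is allowed and 0 otherwise. Thus (3.4) and (3.5) hold again, with $b_jb_k\to C_{xy}$ and $\nu_j,\nu_k\to n_x,n_y$.

The attractions are now supplied by exchange. The total spin of $i'$ and $i''$ vanishes on the kernel, so for any other site $x$,

$$-P\big(C^\dagger_{xi'}C_{xi'}+C^\dagger_{xi''}C_{xi''}\big)P=-\tfrac12\,Pn_x\nu_iP. \tag{3.7}$$

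Summing over $x=j',j''$ gives $-\nu_i\nu_j$. Hence $K_\lambda$ contains only terms of type (a).

**Removing the potentials.** Choose $\mu$ with $-\mu\ge\max_x\epsilon_x$. Attach to each site $x$ two new sites with $U=1-C^\dagger C$, and couple $x$ to both of them by the exchange $J=2(-\mu-\epsilon_x)$. Take $V=0$. The new sites freeze into a singlet, and by (3.7) the potential $-\mu$ on $x$ becomes $\epsilon_x$. Now $K_\lambda$ has the form (2.1) up to a constant, which completes the induction.

## IV. Phase reservoir and junctions

### IV.1 The ideal cell

A *terminal* is a network with $q$ ports, grouped into $q/2$ pairs. Each pair is coupled by a conversion to its own unit of charge 2. A further conversion joins the first two of these units into a unit of charge 4. This unit and the third are joined into a unit of charge 6, and so on, up to a top unit $b$ of charge $q$. All conversions have $s=1$. Let $H_\circ$ be their sum, and put

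$$H_\theta=H_\circ-e^{i\theta}b^\dagger-e^{-i\theta}b. \tag{4.1}$$

This Hamiltonian conserves charge modulo $q$. It is unitarily equivalent to $H_{\theta=0}$ through a rotation generated by the charge.

The cell has $6N+1$ terminals: $N$ for each of the six directions, and one free terminal. The integer $N$ will be chosen in Sec. VI. The operator $D$ is the product of the $C_{xy}$ over the port pairs of the free terminal.

We add a reservoir of $M$ units $b_1,\dots,b_M$ of charge $q$. Each is coupled to every top unit by a transfer with $s=1$. We also add $\lambda^2\sum_{i<M}\nu_{i+1}(1-\nu_i)$, which is of type (b).

The kernel of the last term is spanned by the states $|n\rangle$, $0\le n\le M$, in which exactly the first $n$ units are full. On these states $P\sum_ib_iP$ is the shift $\mathcal T|n\rangle=|n-1\rangle$, with $\mathcal T|0\rangle=0$. By (3.2) with $V=0$, the response of

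$$K_M=\sum_{\rm terminals}\big(H_\circ-b^\dagger\mathcal T-\mathcal T^\dagger b\big) \tag{4.2}$$

is attainable.

Now let $M\to\infty$, and expand the numerator and denominator of (3.1) in the coupling to $\mathcal T$. After division by $M+1$, both series converge uniformly in $M$. The normalized trace of a product of factors $\mathcal T$ and $\mathcal T^\dagger$ tends to 1 if their numbers are equal, and vanishes otherwise. The same values result from setting $\mathcal T=e^{i\theta}$ and averaging over $\theta$. Therefore

$$\omega_\infty^E=\int\frac{d\theta}{2\pi}\,\omega_\theta^E \tag{4.3}$$

is attainable, where $\omega_\theta$ is the response of $6N+1$ independent terminals with Hamiltonian $H_\theta$.

For words that do not involve the free terminal,

$$\omega_\theta^D=D_0e^{i\theta}\omega_\theta,\qquad\omega_\theta^{D^\dagger}=D_0e^{-i\theta}\omega_\theta,\qquad0<D_0\le1. \tag{4.4}$$

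Here $D_0$ is the thermal average of $D$ for $H_{\theta=0}$. To see that it is positive, use a basis containing the empty state and the singlet of each port pair. Both $D$ and $-H_{\theta=0}$ have nonnegative matrix elements in this basis. In addition, a power of $H_{\theta=0}$ connects the empty state to its image under $D^\dagger$.

### IV.2 The weight of a junction

On each link $l=(r,r')$ we pair the $N$ terminals of $r$ with the $N$ terminals of $r'$ that face them. We join corresponding ports by hopping with $t=1$. There are no other couplings between cells.

Consider one such junction, between ideal terminals with phases $\theta_r$ and $\theta_{r'}$. Let $w_1$ be its partition function divided by $(\mathrm{Tr}\,e^{-H_\theta})^2$. It is invariant under the gauge transformation

$$A\to A+\nabla\chi,\qquad\theta\to\theta+q\chi, \tag{4.5}$$

so it depends only on $\alpha_l=qA_l-(\theta_{r'}-\theta_r)$. It is positive, even and $2\pi$-periodic. We claim that

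$$w_1(\alpha)=\sum_{n\in\mathbb Z}\hat w_ne^{in\alpha},\qquad\hat w_n\ge0,\qquad\hat w_0,\hat w_1>0. \tag{4.6}$$

Set $A_l=\theta_{r'}=0$ and expand in the two terminal Hamiltonians, keeping the hopping exact. Each term is a power of $e^{i\alpha}$, times a nonnegative trace over the units, times one trace for each port pair. The trace for a pair $x,y$ runs over two identical two-site chains, $xx'$ and $yy'$.

After the spin rotation $\bar\psi_{y\uparrow}=\psi_{y\downarrow}$, $\bar\psi_{y\downarrow}=-\psi_{y\uparrow}$, we have $C_{xy}=2^{-1/2}\sum_\sigma\psi_{x\sigma}\bar\psi_{y\sigma}$, and likewise for $x'y'$. A nonzero trace contains $n$ factors $C$ and $n$ factors $C^\dagger$ for some $n$. Putting the $x$-chain operator first in each $C^\dagger$ gives the sign $(-1)^n$. Separating the two chains gives $(-1)^{n(2n-1)}$. These signs cancel, and the trace equals $2^{-n}\sum_{\rm spins}F^2$, where $F$ is a real trace on one chain. Hence $\hat w_n\ge0$.

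The zeroth-order term gives $\hat w_0>0$. Among the terms of $\hat w_1$ are those in which one group of $q$ electrons crosses the junction. Each chain then has one creation at one end and, a time $\tau$ later, one annihilation at the other. The initially empty and initially singly occupied chains give $F=\sinh\tau-\sinh(1-\tau)$, which is nonzero for $\tau\ne1/2$. This proves (4.6).

It follows that $w_1(a)<w_1(0)$ for $0<|a|\le\pi$. The weight of a link is $w=w_1^N$. The probability density proportional to $w(a)$ on $[-\pi,\pi)$ therefore concentrates at $a=0$ as $N\to\infty$. We write $\langle\cdot\rangle_w$ for the average over independent link variables $a_l$ with this density.

## V. Integration over the electrons

### V.1 Expansion around the ideal cells

Take a cell $K$ of the form (2.1), and put $\delta^E=\omega^E-\omega^E_\infty$. By Secs. III and IV, $\|\delta\|$ can be made arbitrarily small at fixed $N$.

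We expand in the hopping between cells. A *history* lists all the hops, each with its time, bond, spin and direction. The histories of one link have total measure $e^{4Nq}$. A history defines a word $W_r$ at every cell and a net number $j_l$ of hops along every link. Thus

$$Z(A)\equiv\frac{\mathrm{Tr}\,e^{-H(A)}}{(\mathrm{Tr}\,e^{-K})^{|\Lambda|}}=\int_{\rm histories}\pm\,e^{ij\cdot A}\prod_r\omega(W_r). \tag{5.1}$$

The sign comes from sorting the fermion operators by cells and depends only on the history.

Substitute $\omega=\delta+\int\omega_\theta\,d\theta/2\pi$ at every cell, and let $X$ be the set of cells at which $\delta$ is taken. Each cell outside $X$ is a set of independent terminals, so the term with given $X$ and $\theta$ factorizes. A link with both ends outside $X$ gives $w(\alpha_l)$. A nearest-neighbor connected component $Y$ of $X$, together with the links touching it, gives a factor $\Delta_Y$.

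Writing $\delta=\omega-\omega_\infty$ again, we see that $\Delta_Y$ is an alternating sum of phase-averaged partition functions of Hermitian Hamiltonians. It is therefore real, and it is invariant under (4.5).

Let $\zeta_Y$ be $\Delta_Y$ divided by the product of $w(\alpha_l)$ over the links touching $Y$. Adding trivial integrals over $\theta_r$ for $r\in X$, we obtain the exact formula

$$Z(A)=\int\prod_r\frac{d\theta_r}{2\pi}\prod_lw(\alpha_l)\;\Xi,\qquad\Xi=\sum_{X\subset\Lambda}\ \prod_{Y\text{ component of }X}\zeta_Y. \tag{5.2}$$

We need the dependence of $\zeta_Y$ on the fields. By (4.5), $\Delta_Y$ can be evaluated at $\theta=0$ and $A=\alpha/q$. It is then a series $\sum_j\Delta_{Y,j}e^{ij\cdot\alpha/q}$ with real coefficients. Since the sum is real, $\Delta_{Y,-j}=\Delta_{Y,j}$.

Charge is conserved at every cell of $Y$, and it is conserved modulo $q$ at every ideal terminal. So $j$ modulo $q$ is a closed current on the links inside $Y$. Write $\alpha=a+2\pi m$, with $a_l\in[-\pi,\pi)$ and integer $m_l$. Collecting the terms with equal $j$ modulo $q$ gives

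$$\zeta_Y=\sum_{j\ \mathrm{mod}\ q}\zeta_{Y,j}(a)\,e^{2\pi ij\cdot m/q},\qquad\zeta_{Y,-j}(-a)=\zeta_{Y,j}(a). \tag{5.3}$$

To bound these terms, divide $Y$ into its even and odd sublattices. Cells on the same sublattice share no link, and at most $6|Y|$ links touch $Y$. The Cauchy–Schwarz inequality between the two sublattices, together with $|\omega_\theta|\le1$, gives $\sum_j|\Delta_{Y,j}|\le(e^{24Nq}\|\delta\|)^{|Y|}$. Hence

$$\sum_j\sup_a|\zeta_{Y,j}(a)|\le\varepsilon^{|Y|},\qquad\varepsilon=\frac{e^{24Nq}\,\|\delta\|}{D_0\min(1,\min w)^6}. \tag{5.4}$$

The factor $1/D_0$ is included for later use. The number $\varepsilon$ can be made as small as we wish.

Let $\Xi_S$ be the sum in (5.2) restricted to $X\subset S$. Let $\bar Y$ be $Y$ together with its neighbors, so that $|\bar Y|\le7|Y|$. For $r\in S$,

$$\Xi_S=\Xi_{S\setminus r}+\sum_{r\in Y\subset S}\zeta_Y\,\Xi_{S\setminus\bar Y}.$$

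At most $c^n$ connected sets of $n$ cells contain $r$. For small $\varepsilon$, induction on $|S|$ as in Ref. [15] therefore gives

$$\Big|\frac{\Xi_S}{\Xi_{S\setminus r}}-1\Big|\le\sum_{Y\ni r}(2^7\varepsilon)^{|Y|}\le\frac12. \tag{5.5}$$

The $\zeta_Y$ are real, so $\Xi>0$. Removing $n$ cells from $S$ changes $\Xi_S$ by at most a factor $2^n$. In particular, (2.2) at $h=0$ and (5.2) define a probability distribution for $(A,\theta)$. We denote its expectation by $\mathbb E$.

### V.2 Absence of smaller condensates

Consider an entry of $\rho_k(A)$ with $k<q$. Let $R$ be the set of cells that contain its $2k$ operators. At these cells we keep the exact response, with the operators inserted at time zero. It is bounded by 1. The other cells are expanded as before.

Let $X_R$ be the union of the components of $X\cup R$ that meet $R$. By the estimate leading to (5.4), its weight is at most $c'\varepsilon^{|X_R|}$. By (5.5), the sum over the other components is at most $2^{7|X_R|}\Xi$. Since the integrand in (5.2) is positive, $X_R$ contributes at most $c'(2^7\varepsilon)^{|X_R|}$ to the entry.

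A component exchanges charge with its surroundings only in multiples of $q$. The charge inserted in it has absolute value at most $k<q$, so this charge must be zero. The creation and annihilation operators can therefore be matched within components, and each matched pair is at distance at most $|X_R|$.

There are at most $c'c^n$ possible sets $X_R$ with $n$ cells. For small $\varepsilon$ we conclude that

$$|\langle\psi^\dagger_1\cdots\psi^\dagger_k\psi_{k'}\cdots\psi_{1'}\rangle_A|\le c'\sum_{\Pi}\exp\Big[-\frac1k\sum_{i=1}^k\mathrm{dist}(r_i,r'_{\Pi(i)})\Big]. \tag{5.6}$$

Here $r_i$ and $r_i'$ are the cells of the operators, and $\Pi$ runs over permutations. The absolute row and column sums of $\rho_k(A)$ are thus bounded uniformly in $L$ and $A$. This proves (C).

### V.3 The correlation function of the condensate

Now insert $D_r^\dagger D_{r'}$ and use (4.3) and (4.4) at these two cells. The integrand of (5.2) is then changed by the replacement

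$$\Xi\to D_0^2\,e^{i(\theta_{r'}-\theta_r)}\,\Xi'.$$

The sum $\Xi'$ differs from $\Xi$ only in the weights of the components containing $r$ or $r'$. These weights are still bounded by $\varepsilon^{|Y|}$, because of the factor $1/D_0$ in (5.4). Summing over these components and using (5.5) for the rest gives $|\Xi'-\Xi|\le c\varepsilon\,\Xi$. Hence

$$\mathrm{Re}\,\langle D_r^\dagger D_{r'}\rangle\ge D_0^2\big[\mathbb E\cos(\theta_r-\theta_{r'})-c\varepsilon\big]. \tag{5.7}$$

## VI. Gauge field and superconducting state

### VI.1 Vortex representation

Let $A$ range over the Coulomb gauge and $\theta$ over all phases. Then $\alpha=qA-\nabla\theta$ covers uniformly the space of real link fields modulo $2\pi$ times integer gradients.

The box is contractible. An integer field $m$ modulo gradients is therefore the same as its vorticity $v=dm$. The vorticity is an arbitrary *closed* integer plaquette field, meaning that its flux out of every cube is zero. We have $qB=da+2\pi v$, so a vortex carries the flux $2\pi/q$.

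Put $\bar\kappa=\kappa/q^2$ and define

$$Z[u]=\sum_{v\ \rm closed}\Big\langle e^{u\cdot(a+2\pi m)}\,\Xi\,\prod_pe^{-\bar\kappa(da+2\pi v)_p^2/2}\Big\rangle_w, \tag{6.1}$$

where $m$ is any integer solution of $dm=v$. We need two choices of the source $u$. In both, the result is independent of the choice of $m$.

The first is $u=\kappa I/q$. Then $Z[u]$ is proportional to $\mathcal Z(h)$, with a constant independent of $h$.

The second is $u=if$, where $f$ is the unit current from $r$ to $r'$ in a network of unit resistors on the links of $\Lambda$. Since $f$ is a gradient, $f\cdot A=0$. Therefore $f\cdot\alpha=\theta_r-\theta_{r'}$, and $Z[if]/Z[0]=\mathbb E\,e^{i(\theta_r-\theta_{r'})}$.

We allow complex $h$ with $|h_p|\le2/q$, and we also allow $u=i\lambda f$ with $-1\le\lambda\le1$. Since $|f_l|\le1$, for $\bar\kappa\ge1$ all these sources satisfy

$$|u_l|\le8\bar\kappa,\qquad|e^{2\pi u\cdot m}|\le\exp\Big(4\pi\bar\kappa\sum_p|(dm)_p|\Big). \tag{6.2}$$

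### VI.2 Cluster expansion

We expand (6.1) by using (5.2), (5.3) and

$$e^{-\bar\kappa(da+2\pi v)_p^2/2}=\delta_{v_p,0}+g_p(v_p),\qquad e^{u_la_l}=1+g_l.$$

Each term selects certain plaquettes, links and cells, which we call objects. Two objects are connected if their distance is at most 2.

A *polymer* $\gamma$ is a connected set of objects, together with the values $v_p$ on its plaquettes and the currents $j_Y$ on its components $Y$. Its size $|\gamma|$ is the number of objects plus $\sum_p|v_p|$. Disconnected polymers share no variable $a_l$ and no cube. The vorticity $v_\gamma$ of each polymer is therefore closed.

The Appendix constructs integer fields $m_\gamma$, odd under $v_\gamma\to-v_\gamma$, such that

$$dm_\gamma=v_\gamma,\qquad m_\gamma=0\ \text{ beyond distance }c|\gamma|\text{ from }\gamma,\qquad\sum_l|m_{\gamma,l}|\le c|\gamma|^5. \tag{6.3}$$

Choose $m=\sum_\gamma m_\gamma$, and let $j_\gamma$ be the sum of the currents $j_Y$ in $\gamma$. Then

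$$Z[u]=\sum_{n\ge0}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}\prod_iz(\gamma_i)\prod_{i<k}\Phi(\gamma_i,\gamma_k), \tag{6.4}$$

$$z(\gamma)=e^{2\pi u\cdot m_\gamma+2\pi ij_\gamma\cdot m_\gamma/q}\,\Big\langle\prod g_p\prod g_l\prod\zeta_{Y,j_Y}\Big\rangle_w.$$

Here $\Phi=0$ for connected polymers. Otherwise

$$\Phi(\gamma,\gamma')=\exp\big[2\pi i(j_\gamma\cdot m_{\gamma'}+j_{\gamma'}\cdot m_\gamma)/q\big].$$

This is the Aharonov–Bohm phase of electron loops linked with vortices. It is not a contact interaction, but its range is set by the *smaller* polymer:

$$\Phi(\gamma,\gamma')=1\qquad\text{if }\ \mathrm{dist}(\gamma,\gamma')>c\min(|\gamma|,|\gamma'|). \tag{6.5}$$

Indeed, let $\gamma$ be the smaller one. By (6.3), $j_{\gamma'}\cdot m_\gamma=0$. On the bounding box of $\gamma$ the field $m_{\gamma'}$ has no curl, so it is an integer gradient there. Since $j_\gamma$ is closed modulo $q$, we get $j_\gamma\cdot m_{\gamma'}\equiv0$ modulo $q$.

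Next we bound the activities $z$. The plaquettes fall into six classes, by orientation and parity, and within a class no two share a link. The links form a seventh class. Hölder's inequality therefore bounds the average of $\prod|g_p|\prod|g_l|$ by the product of the $L^7$ norms. By (6.2), $|g_l|\le\bar g\equiv8\bar\kappa e^{8\pi\bar\kappa}|a_l|$. Thus, for all our sources,

$$|z(\gamma)|\le\bar z(\gamma)\equiv\prod_p\|g_p(v_p)\|_7\,e^{4\pi\bar\kappa|v_p|}\prod_l\|\bar g\|_7\prod_Y\sup_a|\zeta_{Y,j_Y}|.$$

Let $Q\ge1$ be an absolute constant, to be fixed below. As $N\to\infty$, we have $\|\bar g\|_7\to0$. By dominated convergence, also

$$\sum_{v\in\mathbb Z}\|g_p(v)\|_7\,e^{(4\pi\bar\kappa+3Q)|v|}\ \longrightarrow\ \sum_{v\ne0}e^{-2\pi^2\bar\kappa v^2+(4\pi\bar\kappa+3Q)|v|}.$$

Since $2\pi^2>4\pi$, the right-hand side is small for large $\bar\kappa$.

We now choose the parameters in the following order. We take $\kappa_0$ large. For the given $\kappa\ge\kappa_0$ we take $N$ large. Finally, we take a cell with small $\varepsilon$. Every object then carries an arbitrarily small weight. At most $c^n$ connected sets of $n$ objects pass through a given point, so for any prescribed $\eta>0$ we can arrange that

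$$\sum_{\gamma\ni r}\bar z(\gamma)\,e^{3Q|\gamma|}\le\eta\qquad\text{for all }r. \tag{6.6}$$

We use Theorem 1 of Ref. [16] in the following form. Suppose that $|\Phi|\le1$, that $\sum_\gamma|z(\gamma)|e^{|\gamma|}<\infty$, and that for every $\gamma$,

$$\sum_{\gamma'}|\Phi(\gamma,\gamma')-1|\,|z(\gamma')|\,e^{|\gamma'|}\le|\gamma|.$$

Then (6.4) is the exponential of the absolutely convergent sum $\sum_n\sum_{\gamma_1,\dots,\gamma_n}\varphi(\gamma_1,\dots,\gamma_n)\prod_iz(\gamma_i)$. The symmetric coefficient $\varphi$ depends only on the values of $\Phi$. It vanishes unless the polymers form a *cluster*, that is, a connected graph under the relation $\Phi\ne1$. Moreover, for each $\gamma_1$,

$$\sum_{n\ge1}n\sum_{\gamma_2,\dots,\gamma_n}|\varphi|\prod_{i\ge2}|z(\gamma_i)|\le e^{|\gamma_1|}.$$

The hypothesis holds even for the larger activities $\bar z(\gamma)e^{Q|\gamma|}$. Indeed, by (6.5) a contributing $\gamma'$ passes within $c|\gamma'|$ of $\gamma$. By (6.6) the sum over $\gamma'$ is then at most $c\eta|\gamma|$, which is below $|\gamma|$ for small $\eta$. Writing $s=\sum_i|\gamma_i|$ for the size of a cluster, we obtain

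$$\sum_{\text{clusters through }r}|\varphi|\prod_i\bar z(\gamma_i)\;e^{Qs}\le\eta. \tag{6.7}$$

By (6.3) and (6.5) there is an absolute constant $c_1$ with the following property. A cluster of size $s$ depends on $u_l$ only for links within distance $c_1s$ of any one of its points. We fix $Q=2c_1+1$.

### VI.3 Meissner effect

We have $\kappa\langle B_p\rangle_h=\partial\ln\mathcal Z/\partial h_p$. A change of $h_p$ changes $u$ only on the four links of $p$, so only clusters that depend on these links contribute.

If such a cluster does not depend on any link in the support of $I$, its derivative is the same as at $h=0$. Every other contributing cluster has $2c_1s+1\ge\mathrm{dist}(p,\mathrm{supp}\,I)$, and it passes through one of at most $cs^3$ points near $p$.

Each cluster term is analytic in $h_p$ on a disc of radius $1/q$ about the given value, with the same bound $|\varphi|\prod\bar z$. Cauchy's estimate and (6.7) give

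$$|\langle B_p\rangle_h-\langle B_p\rangle_0|\le c'\sum_{2c_1s+1\ge\mathrm{dist}}s^3e^{-Qs}\le c'e^{-\mathrm{dist}(p,\,\mathrm{supp}\,I)}. \tag{6.8}$$

The couplings are real, so $Z(-A)=Z(A)$ and $\langle B_p\rangle_0=0$. This proves the first inequality in (2.3).

The quantity $\kappa^2\langle B_pB_{p'}\rangle_0$ is the second derivative of $\ln\mathcal Z$ at $h=0$. It involves only clusters that depend on links of both $p$ and $p'$, so the same estimate gives the second inequality. This proves (A).

### VI.4 Long-range order

Let $\mathcal F(\lambda)$ be the cluster sum for $u=i\lambda f$. Reversing $a$, $v$ and $j$ leaves $\Phi$ unchanged, and by (5.3) it is equivalent to $u\to-u$ in the activities. Hence $\mathcal F$ is even.

Consider the first two $\lambda$-derivatives of a cluster term. They act on the factors $g_l$ and $e^{2\pi u\cdot m_\gamma}$. By (6.3), each derivative multiplies the bound $|\varphi|\prod\bar z$ by at most $cs^5\max|f_l|$. The maximum is over the links on which the cluster depends.

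Bound $\max f_l^2$ by the sum of $f_l^2$ over these links, and apply (6.7) around each link. This gives

$$|\mathcal F''(\lambda)|\le c\eta\sum_lf_l^2\,\sum_{s\ge1}s^{13}e^{-Qs}.$$

In three dimensions the resistance between two points of the box is bounded. As shown in the Appendix,

$$\sum_lf_l^2\le c \tag{6.9}$$

for all $r$, $r'$ and $L$. Since $\mathcal F'(0)=0$, we have $|\mathcal F(1)-\mathcal F(0)|\le c\eta$. Therefore

$$\mathbb E\cos(\theta_r-\theta_{r'})=\mathrm{Re}\,e^{\mathcal F(1)-\mathcal F(0)}\ge1-c\eta.$$

For small $\eta$ and $\varepsilon$, inequality (5.7) now gives (2.4). This proves (B) and completes the proof of the theorem.

## VII. Discussion

We have shown that hopping, antiferromagnetic exchange and the exclusion of double occupancy suffice to produce a Meissner phase with a condensate of any even charge. For $q=2$ this is an ordinary paired superconductor. For $q\ge4$ it is a superconductor in which the two-electron density matrix stays bounded.

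The couplings do not need exact tuning. Sections V and VI use only the smallness of $\delta$ and the concentration of $w$. Both survive small periodic changes of the couplings on the bonds used above, and of $\mu$. The result therefore also holds on an interval of temperatures.

The theorem establishes the possibility asserted in Ref. [2], but it does not confirm the mechanism proposed there. We doubt that mechanism for the following heuristic reason, which is not used in the proof. Assign the whole charge to the slave fermions and twist the boundary conditions. A diagram of the $1/N$ expansion then feels the twist only through a fermion loop winding around the sample. At nonzero temperature the propagator of an unpaired fermion decays exponentially, which suggests that the stiffness vanishes in every order.

Our result has several limitations. The cell is obtained from nested limits, so it is large, its couplings span widely separated scales, and we give no numerical values for them. Nothing is proved for the uniform lattice or for the copper oxides. The magnetic field is classical and is resolved only on the scale of a cell, and there is no long-range Coulomb interaction. Finally, the cell depends on $\kappa$. Statement (C) holds at $A=0$, but our proof of (B) needs the fluctuating field. Long-range order in the same models with the field frozen remains open.

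## Appendix: The derivation of (6.3) and (6.9)

Let $v$ be a nonzero closed integer plaquette field whose support has diameter $\ell$, and put $|v|=\sum_p|v_p|$. The axial gauge gives an integer field $m^0$ with $dm^0=v$ and $|m^0_l|\le|v|$.

Let $R$ be the bounding box of the support, enlarged by 2 in each direction and cut off at the boundary of $\Lambda$. If $R$ reaches two opposite faces of $\Lambda$, then $L\le\ell+4$, and we take $m=m^0$.

Otherwise, remove from $\Lambda$ the relative interior of $R$. What remains is a box with a cavity, or with a notch at a face, edge or corner. It is simply connected and carries no vorticity, so $m^0=\nabla k$ on it for an integer function $k$. Its common boundary with $R$ is connected, and any two points of this boundary are joined within it by a path of length at most $c(\ell+1)$. We can thus normalize $k$ so that $|k|\le c(\ell+1)|v|$ on this boundary.

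Set $k=0$ at the removed vertices. Then $m=m^0-\nabla k$ is supported in $R$, and $\sum_l|m_l|\le c(\ell+1)^4|v|$. For a polymer we have $\ell\le3|\gamma|$ and $|v|\le|\gamma|$, which gives (6.3). We make this choice for one member of each pair $\pm v$ and use $-m$ for the other. For $v=0$ we take $m=0$.

To prove (6.9), send a unit current from $r$ along a lattice path that follows the straight segment to a uniformly chosen point of $\Lambda$. A link at distance $\ell$ from $r$ is used only when the endpoint lies in a cone of angular width $c/(\ell+1)$. The average current on that link is therefore at most $c/(\ell+1)^2$. The sum of the squared currents is at most $c\sum_{\ell\ge0}(\ell+1)^{-2}$.

Subtracting the corresponding flow from $r'$ gives a unit flow from $r$ to $r'$ with bounded energy. By Thomson's principle $f$ has the least energy among such flows, and (6.9) follows.
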